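# Defect correlators in the $\mathcal N=2$ **E**-theory beyond the planar limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the correlator of a circular Wilson loop with a single-trace chiral primary in the $4d$ $\mathcal N=2$ $SU(N)$ superconformal theory with one symmetric and one anti-symmetric hypermultiplet. Using localization, we compute its $1/N^2$ correction for any dimension of the operator and any 't Hooft coupling, including the mixing with multi-trace operators. For odd dimension we show that every order in $1/N$ is a linear combination of the planar correlator and its first derivative, with coefficients fixed recursively by planar data. We also show that the planar correlator is a ratio of two Fredholm determinants. From these results we obtain the strong coupling expansion at the planar and next-to-planar level, and the planar limit of large charge.

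## 1 Introduction

Supersymmetric localization reduces several observables of $4d$ $\mathcal N=2$ gauge theories to matrix integrals [2]. In a conformal theory these include circular Wilson loops, extremal correlators of chiral primaries [3], and one-point functions of chiral primaries in the presence of a loop [4]. They are among the few quantities that can be followed from weak to strong coupling.

A convenient model for this purpose is the **E**-theory [5], an orientifold of $\mathcal N=4$ SYM with gauge group $SU(N)$. Its operators of even dimension behave as in $\mathcal N=4$ SYM in the planar limit. Those of odd dimension belong to the twisted sector and depend non-trivially on the 't Hooft coupling $\lambda$. Their planar two- and three-point functions are governed by Fredholm determinants of Bessel operators, whose strong coupling expansion is well understood [6–9].

The correlator of a twisted operator with a Wilson loop was studied by Pini and Vallarino [1]. They expressed its planar limit as an infinite sum and predicted its leading term at strong coupling, with a coefficient estimated numerically. Similar sums, arising in correlators of twisted Wilson loops, were later evaluated analytically at leading order [10], at the first subleading orders [11] and to arbitrary order [12]. Very recently a resolvent formula for the planar defect correlator was given for all superconformal quivers [13].

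Less is known beyond the planar limit, where the gauge theory probes string loops. In the **E**-theory, non-planar corrections have been found for the free energy and the Wilson loop [14], for the correlators of even traces that enter integrated correlators [15], and for the Bremsstrahlung function [16]. To our knowledge there is no such result at finite coupling for the defect correlator of a twisted operator. For the related quiver theories, next-to-planar chiral correlators are listed as an open problem in [11]. One difficulty is that the Gram–Schmidt procedure can no longer be restricted to single traces.

In this article we compute the $1/N^2$ correction exactly in $\lambda$ and for all dimensions, and we determine the form of all higher corrections in the twisted sector. Section 2 introduces the observable, and Section 3 sets up the $1/N$ expansion of the matrix model. As a warm up, in Section 4 we write the planar correlator as a ratio of determinants and study it at strong coupling and at large charge. Section 5 contains the main results, Eqs. (5.5), (5.8) and (5.17). We conclude in Section 6. Three appendices collect the longer derivations.

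## 2 The Wilson loop and the chiral operators

Let $\varphi$ be the scalar of the vector multiplet and $O_n=\mathrm{tr}\,\varphi^n$. We denote by $W_\kappa$ the half-BPS circular Wilson loop in the fundamental representation, wound $\kappa$ times. The loop $W_C$ of [1] corresponds to $\kappa=1$, and our formulas hold for any real $\kappa>0$.

Conformal symmetry fixes the position dependence of $\langle W_\kappa O_n\rangle$ and $\langle O_n\overline O_n\rangle$. We use the same symbols for their coefficients, normalized as in [1]. In $\mathcal N=4$ SYM, indicated by the subscript $0$, one has [17]

$$\langle W_\kappa O_n\rangle_0\simeq\frac{\sqrt{n\,\mathcal G_n}}{N}\,I_n(\kappa\sqrt\lambda),\qquad \langle O_n\overline O_n\rangle_0\simeq\mathcal G_n\equiv n\Big(\frac N2\Big)^n, \tag{2.1}$$

where $\simeq$ means equality at leading order in $1/N$. In the **E**-theory we write

$$\langle W_\kappa O_n\rangle\simeq\langle W_\kappa O_n\rangle_0\,\big(1+\Delta w_n\big). \tag{2.2}$$

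It was shown in [1] that $\Delta w_n=0$ for even $n$. For odd $n$ and $\kappa=1$ the prediction of [1] is

$$1+\Delta w_{2p+1}\ \underset{\lambda\to\infty}{\sim}\ \frac{p}{\sqrt\lambda}\big(4\pi+R_3^{(1)}\big),\qquad R_3^{(1)}=-2.69(4). \tag{2.3}$$

Throughout the paper we set

$$x=\sqrt\lambda,\qquad \theta=x\,\partial_x .$$

We work order by order in $1/N$ at fixed $\lambda$, so instantons do not contribute.

## 3 Localization

### 3.1 Matrix model

The theory on $S^4$ reduces to an integral over a traceless Hermitian matrix $a$ with weight $\exp(-\mathrm{tr}\,a^2-S_{\rm int})$. We use the basis of Chebyshev traces

$$\mathcal P_m=\frac2{\sqrt m}\,\mathrm{tr}\,T_m\Big(\frac a{\sqrt{2N}}\Big)+\frac N{\sqrt2}\,\delta_{m,2}=\frac{\mathrm{tr}\,a^m}{\sqrt{\mathcal G_m}}+\text{lower powers}. \tag{3.1}$$

For a function $f(t)$, called the symbol, and for odd $k,m$, we define

$$\mathsf M_{km}[f]=\int_0^\infty\frac{dt}t\,f(t)\,\psi_k(t)\psi_m(t),\qquad \psi_m(t)=(-1)^{\frac{m-1}2}\sqrt{2m}\,J_m(xt). \tag{3.2}$$

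The $\psi_m$ are orthonormal, so $\mathsf M[1]=1$. The interaction action is [5]

$$S_{\rm int}=-\frac12\sum_{k,m\ge3\ \rm odd}\mathcal P_k\,\mathsf X_{km}\,\mathcal P_m,\qquad 1-\mathsf X=\mathsf M[\sigma],\qquad\sigma(t)=\coth^2\pi t . \tag{3.3}$$

Our indices are dimensions, so $\mathsf X_{2k+1,2l+1}$ is the element called $\mathsf X_{k,l}$ in [1]. Eq. (3.3) holds at finite $N$, since it only involves a linear change of basis among the odd traces.

### 3.2 The operators in the matrix model

The Wilson loop is represented by [2]

$$W_\kappa=\frac1N\mathrm{tr}\,e^{\kappa xa/\sqrt{2N}}=\frac{2I_1(\kappa x)}{\kappa x}+\frac1N\sum_m w_m\mathcal P_m,\qquad w_m=\sqrt m\,I_m(\kappa x). \tag{3.4}$$

The operator $O_n$ is represented by $\mathrm{tr}\,a^n$ minus its orthogonal projection on all single- and multi-trace operators of lower dimension, the identity included [3,4].

### 3.3 The Gaussian model

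In the Gaussian $U(N)$ model the connected correlators are

$$\langle\mathcal P_{m_1}\cdots\mathcal P_{m_r}\rangle_c=\delta_{r,2}\,\delta_{m_1,m_2}+\sum_{2g+r>2}N^{2-2g-r}\sqrt{m_1\cdots m_r}\ \mathcal N_{g,r}(m_1,\dots,m_r), \tag{3.5}$$

where the $\mathcal N_{g,r}$ are the lattice point counts of Norbury [18]. They vanish if $\sum_i m_i$ is odd. For fixed parities of the $m_i$ they are polynomials in the variables

$$\xi_m=m^2-1 .$$

Writing $\xi_i$ for $\xi_{m_i}$, the cases we need are

$$\begin{aligned}&\mathcal N_{0,3}=1,\qquad \mathcal N_{1,1}=\frac{m^2-4}{48},\qquad \mathcal N_{1,2}=\frac{(\xi_1+\xi_2)(\xi_1+\xi_2-8)}{384}\quad(\text{both odd}),\\ &\mathcal N_{0,4}=\frac14\sum_i\xi_i\quad(\text{all odd}),\qquad \mathcal N_{0,4}=\frac14\sum_i\xi_i+\frac12\quad(\text{two odd}).\end{aligned} \tag{3.6}$$

### 3.4 The interacting **E**-theory

The constraint $\mathrm{tr}\,a=0$ can be imposed in the $U(N)$ model by adding to (3.3) an entry $\mathsf X_{11}\to-\infty$. Let $\exp(\frac12J^2+V(J))$ be the generating function of the Gaussian correlators, with sources $J_m$. The interaction acts on it as $\exp(\frac12\partial\cdot\mathsf X\partial)$. Completing the square gives

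$$e^{\frac12\partial\cdot\mathsf X\partial}\,e^{\frac12J^2+V(J)}\ \propto\ e^{\frac12J\cdot\mathsf DJ}\,\Big[e^{\frac12\partial\cdot(\mathsf D-1)\partial}\,e^{V}\Big](\mathsf DJ),\qquad \mathsf D=\frac1{1-\mathsf X}. \tag{3.7}$$

Hence the planar two-point function is $\mathsf D$, and every other connected contribution is a sum of diagrams with the following rules.

- The vertices are the terms of the sum in (3.5).
- The internal lines are $\mathsf D-1$. They carry only odd indices.
- An operator $z\cdot\mathcal P$ is attached to a vertex through the vector $\mathsf Dz$, which we call its *leg*.

At each order in $1/N$ there are finitely many diagrams.

### 3.5 Truncated propagators

For odd $n\ge3$, let $Z_n[f]$ be the determinant of $\mathsf M[f]$ restricted to the indices $k,m\ge n$. Let $\mathsf D^{(n)}$ be the inverse of this restriction for $f=\sigma$, extended by zeros to the odd indices below $n$. We set $\Delta^{(n)}=\mathsf D^{(n)}-1$ on all odd indices $m\ge1$. The internal line in (3.7) is then $\Delta^{(3)}$.

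Subtract from $z\cdot\mathcal P$ its planar projection on the $\mathcal P_k$ with $k<n$. By block inversion, its leg becomes $\mathsf D^{(n)}z$, and the planar two-point function of two such operators is $z'\cdot\mathsf D^{(n)}z$. We call $\widetilde O$ and $\widetilde W$ the operators obtained in this way from $x^n\mathcal P_n$ and from the odd part of $w\cdot\mathcal P$. With $\delta_n$ the $n$-th basis vector, their legs are

$$u=x^n\,\mathsf D^{(n)}\delta_n,\qquad v=\mathsf D^{(n)}w . \tag{3.8}$$

The planar values of $\langle\widetilde O\widetilde W\rangle$ and $\langle\widetilde O\widetilde O\rangle$ are

$$U_n=x^n\big(\mathsf D^{(n)}w\big)_n,\qquad \mathcal R_n=x^{2n}\,\mathsf D^{(n)}_{nn}=x^{2n}\frac{Z_{n+2}[\sigma]}{Z_n[\sigma]} . \tag{3.9}$$

Since the vertices are polynomial, the diagrams depend only on the moments

$$[v]_r=\sum_m\sqrt m\,\xi_m^r\,v_m,\qquad[\Delta]_{r,s}=\sum_{k,m}\sqrt{km}\,\xi_k^r\,\xi_m^s\,\Delta_{km}. \tag{3.10}$$

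We will express them through four functions of the planar determinants:

$$\begin{aligned}h_n&=(n-1)^2+2\theta\log Z_n[\sigma],& q_n&=2\theta h_n+h_n^2-4h_n,\\ b_n&=h_n-2+\theta\log(\theta\mathcal R_n),& c_n&=\tfrac12\theta\log\mathcal R_n=\tfrac14(h_{n+2}-h_n).\end{aligned} \tag{3.11}$$

In Appendix A we prove that

$$[\Delta^{(n)}]_{0,0}=-\tfrac14h_n,\qquad[\Delta^{(n)}]_{0,1}=-\tfrac18q_n, \tag{3.12}$$

$$\theta U_n=2[u]_0[v]_0,\qquad\theta\mathcal R_n=2[u]_0^2,\qquad\kappa^2\lambda\,U_n=[u]_0[v]_1-[u]_1[v]_0, \tag{3.13}$$

$$[v]_1=(2\theta+h_n-2)[v]_0,\qquad[v]_2=(8\kappa^2\lambda-q_n)[v]_0+2h_n[v]_1 . \tag{3.14}$$

Eq. (3.14) also holds for $u$, with $\kappa=0$. In particular $[u]_1=b_n[u]_0$. These relations are a matrix form of the method of differential equations of [6]. Relations of the same type as the first two in (3.13) appear in [8,12].

## 4 Warm up case: the planar correlator

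In this section $n$ is odd. Multi-trace operators do not contribute at leading order, as we will see in Section 5.1. Therefore

$$\langle W_\kappa O_n\rangle\simeq\frac{\sqrt{\mathcal G_n}}{Nx^n}\,U_n,\qquad 1+\Delta w_n=\frac{(\mathsf D^{(n)}w)_n}{w_n}. \tag{4.1}$$

This is the **E**-theory version of the resolvent formula of [13], and it is equivalent to the exact expression of [1].

### 4.1 Analytical result

By the Bessel recurrence, division by $t^2$ acts on the $\psi_m$ with $m\ge3$ as a symmetric tridiagonal matrix:

$$\frac{\psi_m}{t^2}=\sum_k\mathsf Y_{mk}\psi_k,\qquad\mathsf Y_{mm}=\frac\lambda{2(m^2-1)},\qquad\mathsf Y_{m,m+2}=-\frac\lambda{4(m+1)\sqrt{m(m+2)}} . \tag{4.2}$$

Define $\sigma_\kappa(t)=1+\kappa^2/t^2$. On the indices $\ge n$, let $\mathsf L$ be the matrix whose first row is $\delta_n$ and whose other rows are those of $1+\kappa^2\mathsf Y$. It has three properties.

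1. $\mathsf L-1$ is of trace class, and $\det\mathsf L=Z_{n+2}[\sigma_\kappa]>0$.
2. $\mathsf Lw=w_n\delta_n$, because $w_m\propto\psi_m(i\kappa)$ and $\sigma_\kappa(i\kappa)=0$.
3. Deleting the first row and column of $\mathsf L\,\mathsf M[\sigma]$ leaves $\mathsf M[\sigma\sigma_\kappa]$.

By the second property, $1+\Delta w_n$ is the first diagonal element of $(\mathsf L\,\mathsf M[\sigma])^{-1}$. Cramer's rule then gives

$$1+\Delta w_n=\frac{Z_{n+2}[\sigma\sigma_\kappa]}{Z_{n+2}[\sigma_\kappa]\ Z_n[\sigma]},\qquad Z_{n+2}[\sigma_\kappa]=n!\Big(\frac2{\kappa x}\Big)^nI_n(\kappa x). \tag{4.3}$$

To obtain the second formula, we expand the tridiagonal determinant along its first row. This gives a three-term recursion in $n$, which the right hand side also obeys by (4.2) at $t=i\kappa$. Both sides tend to $1$ as $n\to\infty$, and this fixes the solution because the entries of $\mathsf Y$ are summable.

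Thus the Wilson loop acts by adding a pair of zeros to the symbol, in analogy with Christoffel's formula for orthogonal polynomials. Moreover, combining (3.13) with the first relation in (3.14), we find an equation of Krein's string type,

$$\partial_x^2U_n-\frac{\partial_x^2\mathcal R_n}{\partial_x\mathcal R_n}\,\partial_xU_n=\kappa^2U_n . \tag{4.4}$$

It relates the defect correlator directly to the two-point function.

### 4.2 Strong coupling regime

Consider a symbol that tends to $1$ at infinity and has the form

$$f(t)=f_0\,t^{2\beta}\prod_j\frac{1+t^2/t_j^2}{1+t^2/t_j'^2},\qquad s_k\equiv\sum_j\big(t_j^{-k}-t_j'^{-k}\big).$$

We use the expansion found in [6], in the form given in Sections 1 and 2 of [7]. In our variables it reads

$$\log Z_{\ell+1}[f]\sim\frac x\pi\int_0^\infty\!dt\,\log f+\Big(\beta\ell+\frac{\beta^2}2\Big)\log\frac x2+C_\ell[f]+\mathcal F_{\ell+\beta}(s_k). \tag{4.5}$$

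The constant $C_\ell$ is recalled in Appendix B. The last term is a universal series in $1/x$, which depends only on the $s_k$ with odd $k$:

$$\mathcal F_\nu=\frac{4\nu^2-1}8\left[\log\Big(1-\frac{s_1}x\Big)+\frac{(4\nu^2-9)\,s_3}{48(x-s_1)^3}-\frac{(4\nu^2-9)(4\nu^2-25)\,s_5}{640(x-s_1)^5}+O(x^{-6})\right]. \tag{4.6}$$

Eq. (4.5) is the standard input for strong coupling computations in these models, and it agrees with the numerical results of [19]. Its first three terms were, however, obtained for general $\ell$ as a conjecture. We use it only here and in Section 5.5. None of our finite coupling results depends on it.

The symbol $\sigma$ has $\beta=-1$, $s_1=4\log2$ and $s_k=2(2^k-2)\zeta_k$ for $k\ge3$. Multiplication by $\sigma_\kappa$ lowers $\beta$ by one and shifts $s_k$ by $\kappa^{-k}$. Inserting (4.5) in (4.3), and evaluating the constant as in Appendix B, we obtain to all orders

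$$1+\Delta w_n\sim\frac{2\pi\kappa(n-1)}{x}\,\frac{\Gamma(\kappa+\frac12)^2}{\Gamma(\kappa+1)^2}\,\exp\Big[\mathcal F_{n-1}(s_k+\kappa^{-k})-\mathcal F_{n-2}(s_k)-\mathcal F_n(\kappa^{-k})\Big]. \tag{4.7}$$

Now set $\kappa=1$ and $\hat x=x-4\log2$. The terms without $\zeta$-values resum into Bessel functions, by the second formula in (4.3). With $\gamma_n=(2n-1)(2n-3)(2n-5)$ we find

$$\begin{aligned}1+\Delta w_n\sim{}&8\pi^2(n-1)\,\frac{\hat x^{\,n-1}I_{n-1}(\hat x)}{x^nI_n(x)}\bigg[1+\frac{\gamma_n\zeta_3}{4\hat x^3}+\frac{3\gamma_n(2n+1)\zeta_3}{32\,\hat x^4}\\&+\frac{3\gamma_n(2n+1)\big(4\zeta_3-3(2n-7)\zeta_5\big)}{64\,\hat x^5}+O(\hat x^{-6})\bigg].\end{aligned} \tag{4.8}$$

Up to normalization, the same series follows from (4.4) and the known expansion of $\mathcal R_n$. The first two orders are

$$1+\Delta w_{2p+1}\sim\frac{\pi^2p}{\sqrt\lambda}\left[1+\frac{4p+1-4(4p-1)\log2}{2\sqrt\lambda}+O(\lambda^{-1})\right]. \tag{4.9}$$

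The leading coefficient can also be obtained with the method of [10], and we do not claim it as new.

The remainder fitted in [1] is $1+\Delta w_3$ minus the quantity $[u]_0/(\sqrt3\,x^3)\sim4\pi/x-24\pi\log2/x^2$. Its first two coefficients are therefore

$$R_3^{(1)}=\pi^2-4\pi\approx-2.697,\qquad R_3^{(2)}=\pi^2\big(\tfrac52-6\log2\big)+24\pi\log2\approx35.9 .$$

These agree with the estimates $-2.69(4)$ and $35.(5)$ reported there.

### 4.3 Large charge regime

The expansion (4.9) breaks down when $n$ is of order $\sqrt\lambda$. In $\mathcal N=4$ SYM this regime is described by a semiclassical string [20]. In Appendix C we show, without using (4.5), that for $\kappa=1$ and $n\to\infty$ at fixed $j=n/\sqrt\lambda$,

$$\log(1+\Delta w_n)\ \longrightarrow\ \frac2\pi\int_0^{\pi/2}d\vartheta\left(1+\frac{j\sqrt{1+j^2}}{j^2+\sin^2\vartheta}\right)\log\tanh\frac{\pi j}{\sin\vartheta}. \tag{4.10}$$

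For large $j$ the $\mathcal N=4$ result is approached exponentially. For small $j$ the two terms give $\log(2\pi j)$ and $\log(\pi/4)$. Hence $1+\Delta w_n\approx\pi^2j/2$, which matches (4.9).

## 5 The general case: non-planar corrections

### 5.1 Mixing with multi-trace operators

Let $E_k$, with $k\ge2$, be the single-trace operators that are orthonormal in the planar limit. For even $k$ we have $E_k=\mathcal P_k$, and we set $c_k=k$. For odd $k$ the leg of $E_k$ is $\hat u^{(k)}=u/\sqrt{\mathcal R_k}$, with $u$ evaluated at $n=k$. By (3.13), in both cases the zeroth moment of the leg squares to $c_k$.

For even $n$ we define $\widetilde O=x^n\mathcal P_n$ and $\widetilde W=\sum w_m\mathcal P_m$, summed over even $m\ge n$. From now on we subtract from $E_k$, $\widetilde O$ and $\widetilde W$ their exact expectation values.

As a basis $L_\alpha$ of the operators of dimension smaller than $n$, we take the normalized Hermite polynomials in the $E_k$. The $E_k$ become independent standard Gaussian variables at large $N$, so the Gram matrix is $\mathsf G=1+O(1/N)$. The definition of $O_n$ gives, exactly,

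$$\frac{Nx^n}{\sqrt{\mathcal G_n}}\langle W_\kappa O_n\rangle=\langle\widetilde O\,\widetilde W\rangle-\sum_{\alpha,\beta}\langle\widetilde OL_\alpha\rangle\,(\mathsf G^{-1})_{\alpha\beta}\,\langle L_\beta\widetilde W\rangle . \tag{5.1}$$

To estimate the overlaps we use the cumulant expansion

$$\langle\widetilde OL\rangle=\sum_{s\ge1}\frac1{s!}\sum_{k_1,\dots,k_s}\langle\widetilde OE_{k_1}\cdots E_{k_s}\rangle_c\ \langle\partial_{k_1}\cdots\partial_{k_s}L\rangle .$$

The term $s=1$ is $O(N^{-2})$ by planar orthogonality, and so are the terms with $s\ge3$. The cumulant with $s=2$ is $O(N^{-1})$, while $\langle\partial^2L\rangle=O(N^{-1})$ unless $L$ has degree two. The same estimates hold for $\widetilde W$.

Therefore only the double traces $E_kE_m$ and $(E_k^2-1)/\sqrt2$ contribute to the sum in (5.1) at order $N^{-2}$. Their overlaps come from the vertex $\mathcal N_{0,3}$, and we obtain

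$$\frac{Nx^n}{\sqrt{\mathcal G_n}}\langle W_\kappa O_n\rangle=\langle\widetilde O\,\widetilde W\rangle-\frac{S_n}{N^2}[u]_0[v]_0+O(N^{-4}),\qquad S_n=\frac12\sum_{k,m}c_kc_m . \tag{5.2}$$

The sum runs over $k,m\ge2$ such that $n-k-m$ is even and positive. Odd powers of $1/N$ are absent because the diagrammatic rules are invariant under $N\to-N$, $\mathcal P\to-\mathcal P$.

For odd $n$, we sum over the even index and then sum by parts using (3.11). This gives

$$S_n=\frac14\sum_{\substack{3\le k<n\\k\ \rm odd}}(n-k)(n-k-2)\,c_k=\frac14\sum_{\substack{3\le k<n\\k\ \rm odd}}(n-k)(h_k-h_3). \tag{5.3}$$

### 5.2 Operators of odd dimension

All legs and internal lines are odd, so the vertices $\mathcal N_{0,3}$ and $\mathcal N_{1,1}$ cannot appear in $\langle\widetilde O\,\widetilde W\rangle$. Two diagrams remain at order $N^{-2}$. One is the vertex $\mathcal N_{1,2}$. The other is the vertex $\mathcal N_{0,4}$ with one closed line and symmetry factor $\frac12$.

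Set $\Pi=[u]_0[v]_0$ and $\Sigma=[u]_1[v]_0+[u]_0[v]_1$. By (3.6) and (3.12), the two diagrams add up to $N^{-2}$ times

$$\frac{[u]_2[v]_0+2[u]_1[v]_1+[u]_0[v]_2-8\Sigma}{384}-\frac{h_3\,\Sigma+q_3\,\Pi}{32}. \tag{5.4}$$

The identities (3.13) and (3.14) give

$$\begin{aligned}&\Pi=\tfrac12\theta U_n,\qquad\Sigma=2b_n\Pi+\kappa^2\lambda U_n,\qquad[u]_1[v]_1=b_n\big(b_n\Pi+\kappa^2\lambda U_n\big),\\&[u]_2[v]_0+[u]_0[v]_2=(8\kappa^2\lambda-2q_n)\Pi+2h_n\Sigma .\end{aligned}$$

Substituting in (5.4) and (5.2), we arrive at

$$\boxed{\ \langle W_\kappa O_n\rangle=\frac{\sqrt{\mathcal G_n}}{Nx^n}\left\{U_n+\frac1{N^2}\Big[\kappa^2\lambda\,\mathcal A_n\,U_n+\Big(\frac{\kappa^2\lambda}{96}+\mathcal B_n\Big)\theta U_n\Big]+O(N^{-4})\right\}\ } \tag{5.5}$$

where

$$\mathcal A_n=\frac{b_n+h_n-6h_3-4}{192},\qquad\mathcal B_n=\frac{b_n^2+2b_n(h_n-6h_3-4)-q_n-6q_3}{384}-\frac{S_n}2 . \tag{5.6}$$

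This formula holds for all odd $n\ge3$ and all $\lambda>0$. Since $U_n=x^nw_n(1+\Delta w_n)$, Eqs. (3.11) and (4.3) express every term through Fredholm determinants and their derivatives.

Replacing $v$ by $u$, the same computation gives the two-point function:

$$\langle O_n\overline O_n\rangle=\mathcal G_n\,\frac{Z_{n+2}[\sigma]}{Z_n[\sigma]}\left[1+\frac{2c_n\mathcal B_n}{N^2}+O(N^{-4})\right]. \tag{5.7}$$

### 5.3 Operators of even dimension

Now the legs are those of the Gaussian model. Setting $y=\kappa x$ and summing over even $m\ge n$, the Bessel identities in Appendix A give

$$\sum mI_m(y)=\tfrac12yI_{n-1}(y),\qquad\sum m(m^2+n^2)I_m(y)=y^2I_n(y)+n^2yI_{n-1}(y).$$

The vertex $\mathcal N_{1,2}$ contributes as in $\mathcal N=4$ SYM. Two diagrams contain internal lines: the quartic vertex with a closed line, and two cubic vertices joined by two lines. Both have symmetry factor $\frac12$. In units of $\sqrt n\,x^n/N^2$ they give, respectively,

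$$-\frac{h_3}{32}\big(y^2I_n+n^2yI_{n-1}\big)-\frac{q_3}{64}\,yI_{n-1}\qquad\text{and}\qquad\frac{h_3^2}{64}\,yI_{n-1}.$$

In $SU(N)$ $\mathcal N=4$ SYM one has $h_3=4$, and $S_n$ takes the value $S_n^{(0)}$ obtained by setting $c_k=k$. Using (5.2) and dividing by the $\mathcal N=4$ correlator, we find

$$\frac{\langle W_\kappa O_n\rangle}{\langle W_\kappa O_n\rangle_0}=1-\frac1{32N^2}\left\{y^2(h_3-4)+\frac{yI_{n-1}(y)}{I_n(y)}\Big[(n^2-2)(h_3-4)+\theta h_3+16\big(S_n-S_n^{(0)}\big)\Big]\right\}+O(N^{-4}). \tag{5.8}$$

This is the first deviation from $\mathcal N=4$ SYM in the untwisted sector.

### 5.4 Checks

**The free theory.** For $\mathsf X=0$ we have $h_n=(n-1)^2$ and $b_n=n^2-1$. The relative $1/N^2$ correction in (5.7) becomes $\binom{n+1}4-n(n-1)$. The first term is the known $U(N)$ torus contribution [21]. The second is the effect of removing the trace part from one propagator.

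**First order in the interaction.** Let $\epsilon=-5\zeta_5\lambda^3/(256\pi^6)$ be the leading term of $\mathsf X_{33}$. To this order

$$h_3=4-12\epsilon,\qquad q_3=-192\epsilon,\qquad b_3=8,\qquad c_3=3+3\epsilon .$$

According to (5.7), the coefficient of $\epsilon/N^2$ in $\langle O_n\overline O_n\rangle/\mathcal G_n$ is $26$ for $n=3$ and $6n(n-1)$ for odd $n\ge5$.

We can compare this with a direct insertion of $\frac12\epsilon\mathcal P_3^2$ in the free theory. For $n=3$, the values $\langle\mathcal P_3^2\rangle_0=1-5/N^2+\dots$ and $\langle\mathcal P_3^4\rangle_0=3+42/N^2+\dots$ give $26$. For $n\ge5$, the terms with zero, one and two Wick contractions inside $\mathcal P_3^2$ give $3n(2n-5)$, $6n$ and $3n$, whose sum is $6n(n-1)$. For $n\ge7$, both this check and the previous one require the mixing term $S_n$.

**Dimension two.** The rules of Section 3.4 reproduce the known result [14]

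$$\langle W_C\rangle=\frac{2I_1(x)}x+\frac1{N^2}\Big(\frac{x^2I_2(x)}{48}-\frac{h_3\,xI_1(x)}{16}\Big)+O(N^{-4}). \tag{5.9}$$

For $n=2$, Eq. (5.8) agrees with the exact relation $\langle W_CO_2\rangle=\lambda\partial_\lambda\langle W_C\rangle$ for all $\lambda$.

### 5.5 Strong coupling regime

We set $\kappa=1$, $n=2p+1$ and $\eta=x/\hat x$. Up to terms of order $x^{-3}$, Eq. (4.5) gives

$$h_n=\frac x2+\frac14+\Big[(n-2)^2-\frac14\Big]\eta,\qquad b_n=\frac x2-\frac34+\Big[(n-1)^2-\frac14\Big]\eta,\qquad c_n=(n-1)\eta .$$

It follows that $S_n=4\eta\binom{p+1}4$ to the same accuracy, and

$$\begin{aligned}96\,\mathcal A_n&=-x-3+n(n-3)\eta+O(x^{-3}),\\384\,\mathcal B_n&=-4x^2+\big[3-(16p^2+8)\eta\big]x+64(p^3-p^2-p)+40+O(x^{-1}).\end{aligned} \tag{5.10}$$

From (4.8) we also have $\theta U_n/U_n=x+2p-\frac12+O(x^{-1})$. Dividing (5.5) by its planar term, we obtain

$$\begin{aligned}\frac{\langle W_CO_{2p+1}\rangle}{\langle W_CO_{2p+1}\rangle_{\rm planar}}\sim1-\frac1{N^2}\bigg[&\frac{\lambda^{3/2}}{96}+\frac{8p+25}{384}\lambda\\&-\frac{64p^3-112p^2-148p+85-64(p+2)\log2}{768}\sqrt\lambda+O(1)\bigg].\end{aligned} \tag{5.11}$$

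Here and below we omit $O(N^{-4})$. Further orders in $1/\sqrt\lambda$ follow from (4.5) by differentiation. In the same way (5.7) gives

$$\frac{\langle O_{2p+1}\overline O_{2p+1}\rangle}{\langle O_{2p+1}\overline O_{2p+1}\rangle_{\rm planar}}\sim1-\frac p{N^2}\left[\frac\lambda{24}+\frac{16p^2+5+16\log2}{96}\sqrt\lambda+O(1)\right]. \tag{5.12}$$

The quantity to be compared with string theory is the normalized coefficient

$$\mathcal C_n=\frac{\langle W_CO_n\rangle}{\langle W_C\rangle\,\langle O_n\overline O_n\rangle^{1/2}} .$$

Combining (5.9), (5.11) and (5.12), we find

$$\frac{\mathcal C_{2p+1}}{\mathcal C_{2p+1}^{\rm planar}}\sim1-\frac1{N^2}\left[\frac{\lambda^{3/2}}{192}+\frac{7\lambda}{384}-\frac{64p^3-56p^2-64p+41-28\log2}{384}\sqrt\lambda+O(1)\right]. \tag{5.13}$$

The first two terms do not depend on the operator. Finally, for even $n$, Eq. (5.8) gives

$$\frac{\langle W_CO_n\rangle}{\langle W_CO_n\rangle_0}\sim1-\frac{\lambda^{3/2}+(n^2-7)\lambda+O(\sqrt\lambda)}{64N^2}. \tag{5.14}$$

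### 5.6 Higher orders in $1/N$

We return to odd $n$ and finite $\lambda$. In (5.1) the operators $\widetilde O$ and $\widetilde W$ appear linearly, and their planar contractions with the $E_k$ vanish. Each non-planar order is therefore a bilinear form in $[u]_r$ and $[v]_s$. Its coefficients are polynomials in the moments $[\Delta^{(3)}]_{r,s}$ and $[\hat u^{(k)}]_r$. We now show that two recursions determine all of these.

The first is proved in Appendix A. For every $r\ge0$ there is a numerical polynomial $\pi_r$, of degree exactly $r+2$, such that

$$[\pi_r(\xi)\,v]_0=-\kappa^2\lambda\,[v]_r-[\Delta^{(n)}]_{r,1}\,[v]_0+[\Delta^{(n)}]_{r,0}\,[v]_1 . \tag{5.15}$$

The same relation holds for $u$, with $\kappa=0$.

The second follows from the block inversion formula $\mathsf D^{(k)}-\mathsf D^{(k+2)}=\hat u^{(k)}\hat u^{(k)T}$. With $k$ odd, it reads

$$[\Delta^{(n)}]_{r,s}=\sum_{k\ge n}\Big([\hat u^{(k)}]_r[\hat u^{(k)}]_s-k\,\xi_k^{r+s}\Big)-\sum_{k<n}k\,\xi_k^{r+s}. \tag{5.16}$$

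The series converges exponentially, by the bound at the beginning of Appendix A.

The moments $[\hat u^{(k)}]_0$ and $[\hat u^{(k)}]_1$ are fixed by $c_k$ and $b_k$. Suppose that the moments up to order $r+1$ are known for all $k$. Then (5.16) gives $[\Delta^{(k)}]_{r,0}$ and $[\Delta^{(k)}]_{r,1}$, and (5.15) gives the moments of order $r+2$. By induction, all the coefficients of the bilinear form are fixed by the functions $Z_k[\sigma]$.

Eq. (5.15) also reduces each $[v]_s$ to $[v]_0$ and $[v]_1$, with coefficients polynomial in $\kappa^2$. By (3.13),

$$[u]_0[v]_0=\tfrac12\theta U_n,\qquad[u]_0[v]_1=\tfrac12b_n\theta U_n+\kappa^2\lambda U_n .$$

We conclude that, to all orders in $1/N$,

$$\langle W_\kappa O_n\rangle=\frac{\sqrt{\mathcal G_n}}{Nx^n}\sum_{g\ge0}\frac{\alpha_{n,g}\,U_n+\beta_{n,g}\,\theta U_n}{N^{2g}} . \tag{5.17}$$

The $\alpha_{n,g}$ and $\beta_{n,g}$ are polynomials in $\kappa^2$. They are computed from the planar determinants $Z_k[\sigma]$ through the rules of Section 3.4 and Eqs. (5.1), (5.15) and (5.16).

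## 6 Conclusions

Our main result is the $1/N^2$ correction to the correlator of a circular Wilson loop with a chiral primary in the **E**-theory. It is given by (5.5) for odd dimension and by (5.8) for even dimension, and it is exact in the 't Hooft coupling. Eq. (5.17) shows that, in the twisted sector, the whole $1/N$ expansion is determined by two families of planar determinants, with symbols $\sigma$ and $\sigma\sigma_\kappa$.

At strong coupling, using the expansion (4.5) and keeping the leading term at each order in $1/N$, the normalized coefficient of a twisted operator is

$$\mathcal C_n\sim\frac{\pi\sqrt{(n-1)\lambda}}{8N}\left(1-\frac{\lambda^{3/2}}{192\,N^2}+\dots\right). \tag{6.1}$$

This behaviour differs from that of $\mathcal N=4$ SYM. There the terms of order $\lambda^{3/2}/N^2$ cancel upon division by $\langle W_C\rangle$, and the first correction is of order $\lambda/N^2$ [22]. By (5.9) and (5.14) the same cancellation occurs in $\langle W_CO_n\rangle/\langle W_C\rangle$ for the even operators of the **E**-theory. It fails for the odd ones.

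In terms of $g_s=\lambda/4\pi N$ and $T=\sqrt\lambda/2\pi$, the correction in (6.1) is $-\frac\pi{24}\,g_s^2/T$. This is a prediction for a disk with one handle and a twisted vertex operator, and it would be interesting to reproduce it on the worldsheet.

We have not worked out the exponentially small corrections in $\sqrt\lambda$. In view of (4.3) and (5.5), they should follow from the transseries of [9]. It would also be natural to extend Section 5 to quiver theories, where cubic vertices contribute to the twisted two-point function as well.

## A Derivation of Eqs. (3.12)–(3.14) and (5.15)

The bound $|J_m(y)|\le\min\{1,(ey/2m)^m\}$ and the Cauchy–Schwarz inequality give $|\mathsf X_{km}|\le Ce^{-\varepsilon(k+m)}$, locally uniformly in $\lambda$. On the indices $\ge n$ we have $0<\mathsf D^{(n)}\le1$ and $\Delta^{(n)}=\mathsf X+\mathsf X\mathsf D^{(n)}\mathsf X$. Hence the same kind of bound holds there for $\Delta^{(n)}$, uniformly in $n$. All the sums below converge absolutely. We drop the superscript $(n)$.

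Telescoping $I_{m-1}-I_{m+1}=2mI_m/y$ gives $yI_{k+1}=2\sum_{m>k}mI_m$, where $m-k$ is even. It follows that

$$y\,\partial_yI_k=kI_k+2\sum_{m>k}mI_m,\qquad y^2I_k=\sum_{m>k}m(m^2-k^2)I_m . \tag{A.1}$$

Let $e_m=\sqrt m$. Define upper triangular matrices $\mathsf A$ and $\mathsf B$, whose non-zero entries are

$$\mathsf A_{kk}=k,\qquad\mathsf A_{km}=2\sqrt{km},\qquad\mathsf B_{km}=\sqrt{km}\,(\xi_k-\xi_m)\qquad(m>k).$$

They satisfy

$$\mathsf A+\mathsf A^T=2ee^T,\qquad\mathsf B-\mathsf B^T=(\xi e)e^T-e(\xi e)^T,\qquad\mathsf A^Te=\tfrac12(\xi+2)e . \tag{A.2}$$

By (A.1),

$$\theta\psi=\mathsf A\psi,\qquad\mathsf B\psi=\lambda t^2\psi,\qquad\theta w=\mathsf Aw,\qquad\mathsf Bw=-\kappa^2\lambda w .$$

Because $\mathsf A$ and $\mathsf B$ are upper triangular, these relations survive the restriction to indices $\ge n$. On those indices the vector $x^n\delta_n$ obeys the same relations as $w$, with $\kappa=0$.

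From (3.2) we get $\theta\mathsf X=\mathsf A\mathsf X+\mathsf X\mathsf A^T$ and $\mathsf B\mathsf X=\mathsf X\mathsf B^T$. Multiplying by $\mathsf D$ on both sides and using (A.2), we find

$$\theta\mathsf D=2\,\mathsf Dee^T\mathsf D-\mathsf D\mathsf A-\mathsf A^T\mathsf D=\mathsf A\Delta+\Delta\mathsf A^T+2\,\Delta ee^T\Delta, \tag{A.3}$$

$$\mathsf D\mathsf B-\mathsf B^T\mathsf D=\mathsf D\,(\mathsf B-\mathsf B^T)\,\mathsf D . \tag{A.4}$$

By triangularity, both identities hold on all odd indices once $\mathsf D$ is extended by zeros.

**Eq. (3.12).** We have

$$\theta\log Z_n=-\mathrm{tr}(\mathsf D\,\theta\mathsf X)=-2\sum_{k,m\ge n}e_k\Delta_{km}e_m .$$

The indices below $n$ contribute $-(n-1)^2/4$ to $[\Delta]_{0,0}$. This gives the first relation. Contracting the second form of (A.3) with $e$ on both sides gives

$$\theta[\Delta]_{0,0}=[\Delta]_{0,1}+2[\Delta]_{0,0}+2[\Delta]_{0,0}^2 ,$$

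which is the second relation.

**Eq. (3.13).** Differentiate (3.9) using the first form of (A.3). The terms containing $\mathsf A$ cancel, and the first two relations follow. The third is (A.4) contracted with $x^n\delta_n$ and $w$.

**Eqs. (3.14) and (5.15).** Applying (A.3) and (A.4) to $w$, and using (A.2), we obtain

$$\theta v=\mathsf Av+2[v]_0\,\Delta e,\qquad\mathsf Bv=-\kappa^2\lambda v-[v]_0\,\Delta(\xi e)+[v]_1\,\Delta e . \tag{A.5}$$

The first equation, contracted with $e$, gives the first relation in (3.14). The second, contracted with $\xi^re$, gives (5.15) with

$$\pi_r(\xi_m)=\sum_{k<m}k\,\xi_k^r\,(\xi_k-\xi_m).$$

By the Euler–Maclaurin formula, the sum $\sum_{k<m}k\xi_k^r+\frac12m\xi_m^r$ over odd $k$ is an even polynomial in $m$, with leading term $m^{2r+2}/(4r+4)$. Hence $\pi_r$ is a polynomial in $\xi$ of degree $r+2$, with leading coefficient $\frac1{4r+8}-\frac1{4r+4}\neq0$. For $r=0$ one finds $\pi_0=-\xi^2/8$, and (5.15) becomes the second relation in (3.14).

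## B Derivation of Eq. (4.7)

Let $\tilde f(k)=\frac1\pi\int_0^\infty dt\,\cos(kt)\log f(t)$, and let $G$ be the Barnes function. The constant in (4.5) is [6,7]

$$C_\ell[f]=\frac12\int_0^\infty dk\Big[k\tilde f(k)^2-\beta^2\frac{1-e^{-k}}k\Big]+\frac\beta2\log2\pi-\frac\ell2\log f_0+\log\frac{G(1+\ell)}{G(1+\ell+\beta)} . \tag{B.1}$$

For $\sigma$ we have $\tilde f=\tanh(k/4)/k$ and $f_0=\pi^{-2}$. For $\sigma_\kappa$ we have $\tilde f=(1-e^{-\kappa k})/k$ and $f_0=\kappa^2$. In the latter case (4.5) reproduces the asymptotics of the exact expression in (4.3), constant included.

The terms linear in $\log f$ cancel in the ratio

$$\frac{Z_{n+2}[\sigma\sigma_\kappa]}{Z_{n+2}[\sigma]\,Z_{n+2}[\sigma_\kappa]}\sim\frac x{2n}\exp\int_0^\infty\frac{dk}k\Big[(1-e^{-\kappa k})\tanh\frac k4-1+e^{-k}\Big].$$

Expanding the hyperbolic tangent in exponentials, the integral becomes

$$\log\kappa-2\sum_{i\ge1}(-1)^{i-1}\log\Big(1+\frac{2\kappa}i\Big)=\log\frac{\kappa\,\Gamma(\kappa+\frac12)^2}{\pi\,\Gamma(\kappa+1)^2}.$$

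Multiplying by $Z_{n+2}[\sigma]/Z_n[\sigma]\sim4\pi^2n(n-1)/x^2$, we obtain the prefactor of (4.7).

## C Derivation of Eq. (4.10)

Label the indices as $m=n+2r$ with $r\ge0$. At fixed $j$, the matrix $\mathsf Y$ converges entry by entry to the Toeplitz matrix with symbol $\sin^2(\alpha/2)/j^2$. Its restriction to $r\ge0$ has norm at most $\lambda/(n-2)^2$. Since $1\le\sigma\le1+(\pi t)^{-2}$, the restrictions of $\mathsf M[\sigma]$ and their inverses are uniformly bounded.

For fixed $r$, consider the variable $1/t^2$ in the probability measure $\psi_{n+2r}^2\,dt/t$. Its moments are diagonal entries of powers of $\mathsf Y$. They converge to the moments of $\sin^2(\alpha/2)/j^2$, whose distribution has compact support.

Choose a polynomial $Q$ in $1/t^2$ that differs from $\sigma$ by at most $\varepsilon$ on that support. The convergence of the moments implies $\limsup\|(\sigma-Q)\psi_{n+2r}\|\le\varepsilon$. The matrix $\mathsf M[Q]$ is banded and converges entry by entry. Therefore $\mathsf M[\sigma]$ converges strongly to the Toeplitz operator $\mathcal T$ with symbol

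$$F(\alpha)=\coth^2\frac{\pi j}{|\sin(\alpha/2)|}.$$

By the uniform bounds, $\mathsf D^{(n)}$ converges strongly to $\mathcal T^{-1}$.

Next we use the inequalities [23]

$$\frac x{m+1+\sqrt{x^2+(m+1)^2}}\le\frac{I_{m+1}(x)}{I_m(x)}\le\frac x{m+\sqrt{x^2+m^2}} .$$

They imply that $w_{n+2r}/w_n$ converges in $\ell^2$ to $\rho^r$, where $\rho=(\sqrt{1+j^2}-j)^2$.

Write $F=|\phi(e^{i\alpha})|^2$, with $\phi$ outer in the unit disk and $\phi(0)>0$. By Wiener–Hopf factorization, the first row of $\mathcal T^{-1}$ has generating function $1/(\phi(0)\phi(z))$. Eq. (4.1) then gives

$$1+\Delta w_n\longrightarrow\frac1{\phi(0)\,\phi(\rho)},\qquad\log\phi(\rho)=\frac1{4\pi}\int_{-\pi}^\pi d\alpha\,\frac{(1-\rho^2)\log F(\alpha)}{1-2\rho\cos\alpha+\rho^2}.$$

For $\alpha=2\vartheta$ the Poisson kernel equals $j\sqrt{1+j^2}/(j^2+\sin^2\vartheta)$, and we obtain (4.10).

## References

[1] A. Pini, P. Vallarino, *Defect correlators in a $\mathcal N=2$ SCFT at strong coupling*, arXiv:2303.08210.

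[2] V. Pestun, arXiv:0712.2824.

[3] E. Gerchkovitz, J. Gomis, N. Ishtiaque, A. Karasik, Z. Komargodski, S. Pufu, arXiv:1602.05971.

[4] M. Billò, F. Galvagno, P. Gregori, A. Lerda, arXiv:1802.09813.

[5] M. Beccaria, M. Billò, F. Galvagno, A. Hasan, A. Lerda, arXiv:2007.02840; M. Beccaria, M. Billò, M. Frau, A. Lerda, A. Pini, arXiv:2105.15113.

[6] A. V. Belitsky, G. P. Korchemsky, arXiv:2003.01121 and arXiv:2006.01831.

[7] M. Beccaria, G. P. Korchemsky, A. A. Tseytlin, arXiv:2207.11475.

[8] M. Billò, M. Frau, A. Lerda, A. Pini, P. Vallarino, arXiv:2211.11795.

[9] Z. Bajnok, B. Boldis, G. P. Korchemsky, arXiv:2409.17227.

[10] A. Pini, P. Vallarino, arXiv:2308.03848.

[11] P.-J. De Smet, A. Pini, P. Vallarino, arXiv:2505.02525.

[12] L. De Lillo, A. Pini, arXiv:2612.34532.

[13] C. Bercini, D. Bozkurt, S. Komatsu, G. Lefundes, E. Pomoni, arXiv:2612.41340.

[14] M. Beccaria, G. V. Dunne, A. A. Tseytlin, arXiv:2104.12625; M. Beccaria, G. P. Korchemsky, A. A. Tseytlin, arXiv:2303.16305.

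[15] M. Billò, M. Frau, A. Lerda, A. Pini, arXiv:2311.17178.

[16] L. De Lillo, P. Vallarino, arXiv:2605.24101.

[17] G. W. Semenoff, K. Zarembo, arXiv:hep-th/0106015.

[18] P. Norbury, arXiv:0801.4590 and arXiv:0905.4141.

[19] N. Bobev, P.-J. De Smet, X. Zhang, arXiv:2207.12843.

[20] K. Zarembo, arXiv:hep-th/0209095.

[21] C. Kristjansen, J. Plefka, G. W. Semenoff, M. Staudacher, arXiv:hep-th/0205033.

[22] M. Beccaria, A. A. Tseytlin, arXiv:2011.02885.

[23] D. E. Amos, Math. Comp. **28** (1974) 239.
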